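\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}{Problem}
\newcommand{\F}{\mathbb{F}}
\newcommand{\mP}{\mathcal{P}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\eps}{\varepsilon}
\newcommand{\gauss}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\title[Pairwise Non-Orthogonal Stabilizer States]{Subgroups of Signed Pauli Sets and the Number of Pairwise Non-Orthogonal Stabilizer States}
\author{Claude}
\date{Autonomous unpublished manuscript}

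\begin{document}

\begin{abstract}
We determine, up to an absolute constant factor, the largest number of pairwise non-orthogonal stabilizer states of $n$ qubits. It is $\Theta(2^{(n+1)^2/4})$. Equivalently, the best noncontextual assignment of values to the Pauli operators is consistent on a fraction $\Theta(2^{-n^2/4})$ of the maximal commuting sets. We deduce this from a bound on the number of subgroups of given order inside an arbitrary set of signed Pauli operators, proved by a double count and two second moment estimates. The bound also solves the corresponding problem for commuting sets of every dimension $k$, where the answer changes form at $k=(n+1)/2$. As applications, we find the chromatic number of the orthogonality graph of stabilizer states within a factor $O(n^2)$, and we show that the classical memory needed to simulate one Pauli measurement on a stabilizer state is $n^2/4+O(n)$ bits.
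\end{abstract}

\maketitle

\section*{Introduction}

A \textit{stabilizer state} of $n$ qubits is a common eigenvector of a maximal commuting set of Pauli operators. These states are basic objects in quantum error correction and in the classical simulation of quantum circuits~\cite{AG}, and their combinatorics is that of a binary symplectic space. They also display \textit{contextuality}. By the argument of Peres and Mermin~\cite{Me,Pe}, for $n\ge2$ no assignment of values $\pm1$ to the Pauli operators respects all products of commuting operators. No such obstruction exists in odd prime local dimension~\cite{Gr}.

It is natural to ask how close an assignment can come. A \textit{context} is a commuting set of Pauli operators that is closed under products, up to sign, and an assignment \textit{satisfies} it if it is multiplicative on it. The largest number of maximal contexts that can be satisfied at once equals the largest number $\alpha(n)$ of pairwise non-orthogonal stabilizer states. The question has been approached from three sides. Howard, Brennan and Vala~\cite{HBV} study the orthogonality graph of stabilizer states for two particles. For contexts of dimension two, the least number of violated contexts is known as the \textit{contextuality degree}; it has been computed or bounded for small $n$ in~\cite{Ca,dB,Mu}. Finally, Karanjai, Wallman and Bartlett~\cite{KWB} bound the size of sets of stabilizer states that satisfy a condition stronger than pairwise non-orthogonality, and deduce that simulating the stabilizer theory takes quadratic memory. To the best of our knowledge, even the order of magnitude of $\log\alpha(n)$ has not been pinned down to its leading constant. The Lov\'asz number gives only the trivial bound $2^{n^2/2+O(n)}$; see Remark~\ref{rem:theta}.

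In this paper we determine $\alpha(n)$ itself up to a constant factor. We prove that
$$2^{\lfloor (n+1)^2/4\rfloor}\le\alpha(n)\le C\cdot 2^{\lfloor (n+1)^2/4\rfloor}$$
for an absolute constant $C$; see Theorem~\ref{thm:alpha}. More generally, for all $0\le k\le n$ the largest proportion of $k$-dimensional contexts satisfied by an assignment is
$$\Theta\left(2^{-\binom k2+\max\{0,\,k-(n+1)/2\}^2}\right),$$
and it is $(1+o(1))\,2^{-\binom k2}$ whenever $n-2k\to+\infty$; see Theorems~\ref{thm:density} and~\ref{thm:sharp}. We do not determine the best value of $C$.

Our approach is to bound the number of subgroups contained in an \textit{arbitrary} set $S$ of signed Pauli operators, in terms of $|S|$ alone. We build a subgroup one generator at a time and follow the set of candidates for the next generator. A typical generator leaves at most about a quarter of the candidates: half of them fail to commute with it, and at least half of the others give a product that is missing from $S$ or has the wrong sign. Each of these two statements is a second moment estimate. The general scheme, in which exceptional choices are shown to be few and are counted separately, goes back to Kleitman and Winston~\cite{KW} and to Alon and R\"odl~\cite{AR}. The estimate for signs is a trace inequality in the spirit of Gowers's work on quasirandom groups~\cite{Go}. To lose only a constant factor over all the steps, we treat the last ones with a separate potential function.

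\bigskip
\noindent\textbf{Outline.}
Section~\ref{sec:prob} fixes the terminology and shows that our problems are all about subgroups of signed sets. Section~\ref{sec:count} contains the double count and the second moment estimates. The main bound and a matching construction are in Section~\ref{sec:bounds}, and Section~\ref{sec:asy} turns them into statements on the proportion of satisfied contexts. We apply the results to the orthogonality graph in Section~\ref{sec:graph} and to classical simulation in Section~\ref{sec:memory}. One elementary lemma is proved in the Appendix.

\section{Problem Formulation}\label{sec:prob}

Throughout the paper, $\log$ is the logarithm in base $2$ and all implied constants are absolute. We write $\gauss nj$ for the number of $j$-subspaces of $\F_2^n$, so that $\gauss nj\ge 2^{j(n-j)}$. For $t\in\F_2$, we let $[t]\in\{0,1\}$ be the corresponding integer.

For $u=(a,b)\in\F_2^m\times\F_2^m$, define the operator
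$$W(u):=\mathrm i^{[a\cdot b]}X^aZ^b,\qquad\text{where}\quad X^a|x\rangle=|x+a\rangle,\quad Z^b|x\rangle=(-1)^{b\cdot x}|x\rangle\quad(x\in\F_2^m).$$
The Hermitian \textbf{Pauli operators} on $m$ qubits form the set $\mP_m:=\{\pm W(u)\mid u\in\F_2^{2m}\}$, and we say that $\pm W(u)$ \textbf{lies over} $u$. The operators $W(a,b)$ and $W(a',b')$ commute if the symplectic form $a\cdot b'+b\cdot a'$ vanishes, and they anticommute otherwise. Moreover, $\Tr(W(u)W(u'))$ equals $2^m$ if $u=u'$ and $0$ otherwise. The Clifford group consists of the unitaries that preserve $\mP_m$ under conjugation. We use the standard facts that it acts transitively on $\mP_m\setminus\{\pm I\}$ and on the stabilizer states defined below; see e.g.~\cite{AG}.

\begin{definition}
A \textbf{stabilizer group} of \textbf{rank} $k$ is a group $G\subseteq\mP_m$ of order $2^k$ with $-I\notin G$. It is abelian, since all its elements are involutions or the identity. Its \textbf{code} is the image of the orthogonal projector $\Pi_G:=2^{-k}\sum_{g\in G}g$. For $k=m$ the code is a line, called a \textbf{stabilizer state}.
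\end{definition}

\begin{problem}\label{pb:states}
Estimate the largest number $\alpha(n)$ of pairwise non-orthogonal stabilizer states of $n$ qubits.
\end{problem}

\begin{definition}
A \textbf{context} is a totally isotropic subspace $U\le\F_2^{2n}$. An \textbf{assignment} is a map $f:\mP_n\to\{\pm1\}$ with $f(I)=1$ and $f(-g)=-f(g)$ for all $g$. It \textbf{satisfies} $U$ if $f(gh)=f(g)f(h)$ whenever $g$ and $h$ lie over elements of $U$.
\end{definition}

The number of contexts of dimension $k$ is
\begin{equation}\label{eq:T}
T(n,k)=\frac{\prod_{i=0}^{k-1}(4^{n-i}-1)}{\prod_{i=1}^{k}(2^i-1)}.
\end{equation}

\begin{problem}\label{pb:contexts}
For $0\le k\le n$, estimate the largest number $\nu(n,k)$ of $k$-dimensional contexts satisfied by a single assignment, and the corresponding \textbf{density} $\delta(n,k):=\nu(n,k)/T(n,k)$.
\end{problem}

We will obtain the answers to both problems from a third one, which is better suited to induction.

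\begin{definition}
A \textbf{signed set} on $m$ qubits is a set $S\subseteq\mP_m$ with $I\in S$ and $S\cap(-S)=\emptyset$. Its \textbf{width} is $w(S):=|S|/2^m$. For $0\le k\le m$, we let $N_k(S)$ be the number of stabilizer groups of rank $k$ contained in $S$.
\end{definition}

Note that $0<w(S)\le2^m$, and that a stabilizer group of rank $m$ has width $1$.

\begin{problem}\label{pb:signed}
Bound $N_k(S)$ in terms of $m$, $k$ and $w(S)$.
\end{problem}

\begin{proposition}\label{prop:dictionary}
The following hold.
\begin{enumerate}[label=(\arabic*)]
\item The codes of two stabilizer groups $G$, $H$ of the same rank are orthogonal if and only if $G\cap(-H)\ne\emptyset$.
\item The number $\nu(n,k)$ is the maximum of $N_k(S)$ over the signed sets $S$ on $n$ qubits. It is also the largest number of pairwise non-orthogonal codes of stabilizer groups of rank $k$. In particular, $\alpha(n)=\nu(n,n)$.
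\end{enumerate}
\end{proposition}

\begin{proof}
The codes are orthogonal precisely when $\Tr(\Pi_G\Pi_H)=0$. This trace is a positive multiple of $|G\cap H|-|G\cap(-H)|$, and $G\cap(-H)$ is either empty or a coset of $G\cap H$. This proves (1). Hence the codes of a family of groups are pairwise non-orthogonal if and only if the union of the groups is a signed set. Distinct groups have distinct codes, because $\Pi_G$ determines $G$.

Every signed set is contained in one of size $4^n$, and the signed sets of size $4^n$ are exactly the sets $f^{-1}(1)$, where $f$ is an assignment. Finally, $f$ satisfies $U$ if and only if the elements of $f^{-1}(1)$ lying over $U$ form a group. This proves (2).
\end{proof}

\section{Counting Subgroups and Commuting Pairs}\label{sec:count}

In this section $S$ is a signed set on $m\ge1$ qubits. We express $N_k(S)$ through signed sets on $m-1$ qubits, and we show that most of these are considerably narrower than $S$.

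\begin{definition}
For $g\in S\setminus\{I\}$, fix a Clifford unitary $V$ with $VgV^\dagger=I\otimes Z$, where $Z$ acts on the last qubit. The \textbf{contraction} of $S$ at $g$ is the signed set
$$S/g:=\{h\in\mP_{m-1}\mid h\otimes I\in VSV^\dagger\text{ and }h\otimes Z\in VSV^\dagger\}.$$
\end{definition}

\begin{notation}
For a signed set $S$ on $m\ge0$ qubits and $0\le k\le m$, let
$$R_k(S):=N_k(S)\prod_{i=1}^k\frac{2^i-1}{2^{m-i+1}}.$$
Thus $R_0(S)=1$. Since $\prod_{i\ge1}(1-2^{-i})>1/4$, we have
\begin{equation}\label{eq:NR}
N_k(S)\le4\cdot2^{k(m-k)}R_k(S).
\end{equation}
\end{notation}

\begin{lemma}\label{lem:recursion}
For $g\in S\setminus\{I\}$ we have $w(S/g)=|S\cap gS|/2^m\le w(S)$. For $1\le k\le m$ we have
$$R_k(S)=2^{-m}\sum_{g\in S\setminus\{I\}}R_{k-1}(S/g).$$
\end{lemma}

\begin{proof}
Fix $g$. After conjugating by $V$, we may assume that $g=I\otimes Z$. If both $h$ and $gh$ belong to $S$, then $gh$ is Hermitian, so $h$ commutes with $g$. Therefore $h=h'\otimes I$ or $h=h'\otimes Z$ for some $h'\in\mP_{m-1}$. It follows that $S\cap gS=(S/g)\otimes\{I,Z\}$, which gives the formula for the width.

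It also follows that the stabilizer groups $G$ with $g\in G\subseteq S$ are exactly the groups $G'\otimes\{I,Z\}$, where $G'\subseteq S/g$ is a stabilizer group. Counting in two ways the pairs $(g,G)$ with $I\neq g\in G\subseteq S$ and $G$ of rank $k$, we find
$$(2^k-1)\,N_k(S)=\sum_{g\in S\setminus\{I\}}N_{k-1}(S/g).$$
This is the stated identity after normalization.
\end{proof}

\begin{notation}
For $g,h\in\mP_m$, define $\sigma(g,h)\in\{\pm1\}$ by $gh=\sigma(g,h)\,hg$. Let $A:=\sum_{h\in S}h$, and for $g\in S$ put
$$\beta(g):=2^{-m}\sum_{h\in S}\sigma(g,h),\qquad \tau(g):=4^{-m}\Tr(gA^2).$$
Both numbers are real, the second one because $g$ and $A^2$ are Hermitian.
\end{notation}

The function $\beta$ measures the excess of commuting operators and $\tau$ measures the excess of correct signs. The next lemma is the core of the paper.

\begin{lemma}\label{lem:moments}
Let $w=w(S)$. For all $g\in S\setminus\{I\}$ we have
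\begin{equation}\label{eq:width}
w(S/g)\le\frac{w+\beta(g)}2\qquad\text{and}\qquad w(S/g)\le\frac{w+\beta(g)+2\tau(g)}4.
\end{equation}
Moreover,
\begin{equation}\label{eq:moments}
\sum_{g\in S}\beta(g)^2\le2^m\,w\qquad\text{and}\qquad\sum_{g\in S}\tau(g)^2\le2^m\,w^2.
\end{equation}
\end{lemma}

\begin{proof}
Fix $g$, and let $p_\pm$ be the number of $h\in S$ that commute with $g$ and satisfy $\pm gh\in S$. By Lemma~\ref{lem:recursion}, $p_+=2^mw(S/g)$. Exactly $2^m(w+\beta(g))/2$ elements of $S$ commute with $g$, and none of them is counted by both $p_+$ and $p_-$. Hence
\begin{equation}\label{eq:psum}
p_++p_-\le2^m\,\frac{w+\beta(g)}2,
\end{equation}
which gives the first bound in~\eqref{eq:width}.

Now expand $\Tr(gA^2)=\sum_{h,h'\in S}\Tr(ghh')$. A term is non-zero only if $h'$ is proportional to $gh$. If $h$ commutes with $g$, such a term has $h'=\pm gh$ and equals $\pm2^m$. If $h$ anticommutes with $g$, it is purely imaginary. Taking real parts we obtain $p_+-p_-=2^m\tau(g)$. Adding this to~\eqref{eq:psum} gives the second bound in~\eqref{eq:width}.

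The elements of $S$ lie over distinct vectors and the symplectic form is non-degenerate. Therefore the functions $u\mapsto\sigma(W(u),h)$, for $h\in S$, are distinct characters of $\F_2^{2m}$, and
$$\sum_{g\in S}\beta(g)^2\le4^{-m}\sum_{u\in\F_2^{2m}}\Big(\sum_{h\in S}\sigma(W(u),h)\Big)^2=|S|=2^mw.$$

Finally, the elements of $S$ are orthonormal for the inner product $2^{-m}\Tr(P^\dagger Q)$. In particular $\Tr(A^2)=2^m|S|$. Since $A$ has real eigenvalues, $\Tr(A^4)\le\Tr(A^2)^2$. Bessel's inequality then yields
$$4^m\sum_{g\in S}\tau(g)^2=\sum_{g\in S}\big(2^{-m}\Tr(gA^2)\big)^2\le2^{-m}\Tr(A^4)\le2^m|S|^2.$$
Dividing by $4^m$ concludes the proof.
\end{proof}

\section{Upper and Lower Bounds}\label{sec:bounds}

We now answer Problem~\ref{pb:signed}. It turns out that $R_k(S)$ admits a bound that does not involve the number of qubits.

\begin{notation}
For an integer $k\ge0$ and a real number $x>0$, let $r_k(x)$ be the supremum of $R_k(S)$ over all $m\ge k$ and all signed sets $S$ on $m$ qubits with $w(S)\le x$. Then $r_0(x)=1$ and $r_k$ is non-decreasing. We also let
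$$t_j(x):=x^j\,2^{-j(j-1)},\qquad\Phi_k(x):=\max_{0\le j\le k}t_j(x).$$
\end{notation}

The function $\Phi_k(x)$ is at least $1$ and is non-decreasing in both $k$ and $x$. Its other properties are collected in the next lemma, which we prove in the Appendix.

\begin{lemma}\label{lem:Phi}
Let $k\ge0$ and $x,y>0$.
\begin{enumerate}[label=(\arabic*)]
\item We have $x\,\Phi_k(x/4)\le\Phi_{k+1}(x)$ and $x^{1/2}\,\Phi_k(x/2)\le\Phi_{k+1}(x)$.
\item If $\lambda\ge1$, $x\ge4$ and $\lambda y\le x$, then $\Phi_k(\lambda y)\le\lambda^{\log x}\,\Phi_k(y)$.
\item If $x\ge4^k$, then $\Phi_k(x)=t_k(x)$.
\end{enumerate}
\end{lemma}

We begin with signed sets of bounded width. Here commutation alone suffices, and the point is that the estimate is uniform in $k$.

\begin{lemma}\label{lem:narrow}
For all $k\ge0$ and $x>0$ we have $r_k(x)\le e^{2x}$.
\end{lemma}

\begin{proof}
We use induction on $k$, the case $k=0$ being clear. Let $k\ge1$ and let $S$ be a signed set of width $w$ on $m\ge k$ qubits. It suffices to show that $R_k(S)\le e^{2w}$. If $w\le1$, then Lemma~\ref{lem:recursion} gives $R_k(S)\le w\,e^{2w}\le e^{2w}$.

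Suppose that $w>1$. For $0\le y\le1$ we have
$$\ln\frac{1+w}{1+wy^2}=\int_y^1\frac{2ws}{1+ws^2}\,ds\le\sqrt w\,(1-y)\le w(1-y).$$
We apply this with $y=|\beta(g)|/w$. By the induction hypothesis and the first bound in~\eqref{eq:width},
$$R_{k-1}(S/g)\le e^{w+\beta(g)}\le e^{2w}e^{-w(1-y)}\le e^{2w}\,\frac{1+\beta(g)^2/w}{1+w}.$$
By~\eqref{eq:moments} we have $2^{-m}\sum_{g\in S}(1+\beta(g)^2/w)\le w+1$. Lemma~\ref{lem:recursion} now shows that $R_k(S)\le e^{2w}$.
\end{proof}

For large widths we use the following recurrence.

\begin{lemma}\label{lem:wide}
For all $k\ge1$ and $x,\eps>0$ we have
$$r_k(x)\le x\;r_{k-1}\Big(\frac{(1+3\eps)x}4\Big)+\frac1{\eps^2}\;r_{k-1}\Big(\frac{(1+\eps)x}2\Big)+\frac1{\eps^2x}\;r_{k-1}(x).$$
\end{lemma}

\begin{proof}
Let $S$ be a signed set on $m\ge k$ qubits with $w(S)\le x$. We split $S\setminus\{I\}$ into three classes and apply Lemma~\ref{lem:moments} to each.
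\begin{enumerate}[label=(\arabic*)]
\item There are at most $2^mx$ elements $g$ with $\beta(g)\le\eps x$ and $\tau(g)\le\eps x$. They satisfy $w(S/g)\le(1+3\eps)x/4$.
\item There are at most $2^m/\eps^2$ elements $g$ with $\beta(g)\le\eps x$ and $\tau(g)>\eps x$. They satisfy $w(S/g)\le(1+\eps)x/2$.
\item There are at most $2^m/(\eps^2x)$ elements $g$ with $\beta(g)>\eps x$. They satisfy $w(S/g)\le x$.
\end{enumerate}
The statement follows from Lemma~\ref{lem:recursion}.
\end{proof}

We can now prove the main estimate of the paper.

\begin{theorem}\label{thm:upper}
There is an absolute constant $C_0$ such that $r_k(x)\le C_0\,\Phi_k(x)$ for all $k\ge0$ and $x>0$. In particular, every signed set $S$ on $m\ge k$ qubits satisfies
$$N_k(S)\le4C_0\cdot2^{k(m-k)}\,\Phi_k(w(S)).$$
\end{theorem}

\begin{proof}
For $x\ge4$, let $\eps:=x^{-1/8}$ and $\mu(x):=(1+3\eps)^{\log x}$. Since $\eps\log x=O(x^{-1/9})$, we have $\mu(x)=1+O(x^{-1/9})$. By Lemma~\ref{lem:Phi}(1) and~(2), for all $k\ge1$ and $x\ge4$,
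\begin{align}
x\,\Phi_{k-1}\big((1+3\eps)x/4\big)&\le\mu(x)\,\Phi_k(x),\label{eq:first}\\
\eps^{-2}\,\Phi_{k-1}\big((1+\eps)x/2\big)&\le\mu(x)\,x^{-1/4}\,\Phi_k(x),\label{eq:second}\\
\eps^{-2}x^{-1}\,\Phi_{k-1}(x)&\le x^{-3/4}\,\Phi_k(x).\label{eq:third}
\end{align}
Define $\gamma(x):=1-\max\{x,2\}^{-1/10}$, a non-decreasing function with values in $(0,1)$. For $x\ge4$ we have
$$\gamma(x)-\gamma(3x/5)=\big((5/3)^{1/10}-1\big)\,x^{-1/10},$$
which dominates $x^{-1/9}$ as $x\to+\infty$. We can therefore fix an absolute constant $x_0\ge5^8$ with
\begin{equation}\label{eq:gamma}
\gamma(3x/5)\,\mu(x)\,\big(1+x^{-1/4}\big)+x^{-3/4}\le\gamma(x)\qquad\text{for all }x>x_0.
\end{equation}
Let $C_0:=e^{2x_0}/\gamma(2)$. We show by induction on $k$ that
$$r_k(x)\le C_0\,\gamma(x)\,\Phi_k(x)\qquad\text{for all }x>0.$$
The right-hand side is at least $e^{2x_0}$. Hence the claim holds for $k=0$, and by Lemma~\ref{lem:narrow} it holds for all $k$ if $x\le x_0$.

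Let $k\ge1$ and $x>x_0$. Then $\eps<1/5$, so both $(1+3\eps)x/4$ and $(1+\eps)x/2$ are at most $3x/5$. Combining Lemma~\ref{lem:wide}, the induction hypothesis and \eqref{eq:first}--\eqref{eq:third}, we obtain
$$r_k(x)\le C_0\,\Phi_k(x)\Big(\gamma(3x/5)\,\mu(x)\,\big(1+x^{-1/4}\big)+x^{-3/4}\Big).$$
By~\eqref{eq:gamma}, this completes the induction. The bound on $N_k(S)$ follows from~\eqref{eq:NR}.
\end{proof}

We turn to the lower bound. A single signed set works for all values of $k$.

\begin{theorem}\label{thm:lower}
Let $S_0:=\{W(u)\mid u\in\F_2^{2n}\}$. For all $0\le k\le n$ we have
$$N_k(S_0)\ge\sum_{j=0}^k\gauss nj\gauss{n-j}{k-j}\,2^{j(n-k+1)}.$$
\end{theorem}

\begin{proof}
Fix $0\le j\le k$ and choose the following data:
\begin{enumerate}[label=(\roman*)]
\item a $j$-subspace $D\le\F_2^n$ and a $(k-j)$-subspace $E\le D^\perp$;
\item a linear functional $\ell:D\to\F_2$;
\item a linear map $\varphi:D\to\F_2^n/E$ with $\varphi(a)\cdot a'=\ell(a)\ell(a')$ for all $a,a'\in D$.
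\end{enumerate}
The natural map $\F_2^n/E\to D^*$ is surjective and its kernel has dimension $n-k$. Thus there are $2^{j(n-k)}$ choices in (iii), and the total number of choices is the $j$-th summand in the statement.

Let $U:=\{(a,b)\mid a\in D,\ b\in\varphi(a)\}$. This is a $k$-space, and it determines $D$, $E$, $\varphi$ and $\ell$, the latter through $\ell(a)=\varphi(a)\cdot a$. For $u=(a,b)$ and $u'=(a',b')$ in $U$ we have $a\cdot b=\ell(a)$ and $b\cdot a'=\ell(a)\ell(a')$. Therefore
$$W(u)W(u')=\mathrm i^{[\ell(a)]+[\ell(a')]}(-1)^{\ell(a)\ell(a')}X^{a+a'}Z^{b+b'}=W(u+u'),$$
where we used the identity $[s+t]=[s]+[t]-2[s][t]$. Hence $\{W(u)\mid u\in U\}$ is a stabilizer group of rank $k$ contained in $S_0$.
\end{proof}

The two bounds agree up to a constant factor.

\begin{corollary}\label{cor:nu}
For $0\le k\le n$, let $e(n,k):=k(n-k)+\max_{0\le j\le k}j(n+1-j)$. We have
$$2^{e(n,k)}\le\nu(n,k)\le4C_0\cdot2^{e(n,k)}.$$
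\end{corollary}

\begin{proof}
We use Proposition~\ref{prop:dictionary}. A signed set on $n$ qubits has width at most $2^n$, and $t_j(2^n)=2^{j(n+1-j)}$. This gives the upper bound by Theorem~\ref{thm:upper}. The $j$-th summand in Theorem~\ref{thm:lower} is at least $2$ to the power
$$j(n-j)+(k-j)(n-k)+j(n-k+1)=k(n-k)+j(n+1-j),$$
which gives the lower bound.
\end{proof}

\begin{example}\label{ex:states}
For $k=n$, the groups in the proof of Theorem~\ref{thm:lower} correspond to the states spanned by
$$\sum_{a\in D}\mathrm i^{[\ell(a)]}\,|a\rangle,\qquad D\le\F_2^n,\quad\ell\in D^*.$$
One can see directly that no two of them are orthogonal. Each non-zero term of the inner product is $1$, $\mathrm i$ or $-\mathrm i$, and the term of $a=0$ is $1$.
\end{example}

\section{Asymptotic Results}\label{sec:asy}

In this section we express Corollary~\ref{cor:nu} in terms of densities, answering Problem~\ref{pb:contexts}. We then show that the constant factor tends to $1$ when $k$ is well below $n/2$.

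\begin{theorem}\label{thm:density}
Uniformly for $0\le k\le n$ we have
$$\delta(n,k)=\Theta\left(2^{-\binom k2+\max\{0,\,k-(n+1)/2\}^2}\right).$$
In particular, $\delta(n,n)=\Theta(2^{-n^2/4})$.
\end{theorem}

\begin{proof}
By~\eqref{eq:T} we have $T(n,k)=\Theta(2^{2nk-k(3k-1)/2})$. Since
$$j(n+1-j)=\frac{(n+1)^2}4-\Big(j-\frac{n+1}2\Big)^2,$$
the maximum of this quantity over $0\le j\le k$ is within $1/4$ of
$$k(n+1-k)+\max\{0,\,k-(n+1)/2\}^2.$$
The result follows from Corollary~\ref{cor:nu} and the identity
\begin{equation*}
k(n-k)+k(n+1-k)-2nk+\frac{k(3k-1)}2=-\binom k2.\qedhere
\end{equation*}
\end{proof}

\begin{theorem}\label{thm:sharp}
Uniformly for $0\le2k\le n$ we have
$$\delta(n,k)=2^{-\binom k2}\left(1+O\big(2^{-(n-2k)/8}\big)\right).$$
\end{theorem}

\begin{proof}
For $x\ge4^k$ let $\theta_k(x):=r_k(x)/t_k(x)$. By Theorem~\ref{thm:upper} and Lemma~\ref{lem:Phi}(3), we have $\theta_k(x)\le C_0$.

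Let $k\ge1$ and apply Lemma~\ref{lem:wide} with $\eps=x^{-1/8}$. By Theorem~\ref{thm:upper}, \eqref{eq:second} and~\eqref{eq:third}, the last two terms in that lemma are $O(x^{-1/4}t_k(x))$. For the first term, put $x':=(1+3\eps)x/4\ge x/4$ and observe that $x\,t_{k-1}(x')=(1+3\eps)^{k-1}t_k(x)$. As $k\eps\le k\,4^{-k/8}$ is bounded, we have $(1+3\eps)^{k-1}=1+O(k\eps)$. Therefore
$$\theta_k(x)\le\theta_{k-1}(x')+O\big(k\,x^{-1/8}\big).$$
We iterate this inequality starting from $x=2^n=4^kL$, where $L:=2^{n-2k}\ge1$. When the index has dropped to $j$, the argument is at least $4^jL$. Since $\theta_0=1$, we obtain
$$\theta_k(2^n)\le1+O\Big(\sum_{j=1}^kj\,(4^jL)^{-1/8}\Big)=1+O\big(L^{-1/8}\big).$$

Write $B:=2^{2nk-3\binom k2}/\prod_{i=1}^k(2^i-1)$. By the definition of $R_k$, we have $\nu(n,k)\le\theta_k(2^n)\,B$. The summand with $j=k$ in Theorem~\ref{thm:lower} gives
$$\nu(n,k)\ge B\prod_{i=0}^{k-1}\big(1-2^{i-n}\big)\ge B\,\big(1-2^{k-n}\big).$$
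Finally, \eqref{eq:T} reads $T(n,k)=2^{\binom k2}B\prod_{i=0}^{k-1}(1-4^{i-n})$, and the last product lies between $1-4^{k-n}/3$ and $1$. These three estimates imply the statement.
\end{proof}

\begin{remark}
For $k=2$, the number $T(n,2)-\nu(n,2)$ is the contextuality degree studied in~\cite{Ca,dB,Mu}. It equals $3$ for $n=2$ and $63$ for $n=3$, which is one fifth of the contexts in both cases. Theorem~\ref{thm:sharp} shows that this proportion tends to $1/2$. For $k\ge3$, our notion of satisfying a context asks for all the product relations in it, and not only for the relation given by the product of all its elements.
\end{remark}

\section{The Orthogonality Graph of Stabilizer States}\label{sec:graph}

Let $\Gamma_n$ be the graph on the stabilizer states of $n$ qubits in which orthogonal states are adjacent. Its independence number is $\alpha(n)$. Each maximal context carries an orthonormal basis of $2^n$ stabilizer states, so the number of vertices is
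$$v(n):=2^n\,T(n,n)=\Theta\big(2^{n(n+3)/2}\big).$$
Before stating our results, we recall what was known.

These bases partition $\Gamma_n$ into cliques, so $\alpha(n)\le T(n,n)$. For qudits of odd prime dimension the analogous bound is attained, because the Weyl operators can be normalized to multiply without phases on every isotropic subspace~\cite{Gr}. For two qubits one has $\alpha(2)=12<15=T(2,2)$; see~\cite{HBV,dB}.

\begin{remark}\label{rem:theta}
The Lov\'asz number $\vartheta$ does not improve the trivial bound. The states themselves represent $\Gamma_n$ in dimension $2^n$, with orthogonal vectors for adjacent vertices. Standard properties of $\vartheta$ (see~\cite{Lo}) then give $\vartheta(\Gamma_n)\ge v(n)/2^n=T(n,n)$.
\end{remark}

The closest earlier bound that we know of is in~\cite{KWB}. There, a stabilizer measurement is said to \textit{partition} a set of states if, whatever the outcome, two of the resulting states are orthogonal. It is shown that a set admitting no such measurement has at most $2^{n^2/4+O(n)}$ elements. This condition is strictly stronger than pairwise non-orthogonality. For instance, the states $|00\rangle$, $|0{+}\rangle$, $|{+}0\rangle$, $|{+}{+}\rangle$ are pairwise non-orthogonal, and they are partitioned by measuring $Y\otimes Y$.

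The next theorem shows that orthogonal pairs are present before any measurement is made, and it locates the threshold up to a constant factor. It solves Problem~\ref{pb:states}.

\begin{theorem}\label{thm:alpha}
For all $n\ge1$ we have
$$2^{\lfloor(n+1)^2/4\rfloor}\le\sum_{j=0}^n2^j\gauss nj\le\alpha(n)\le4C_0\cdot2^{\lfloor(n+1)^2/4\rfloor}.$$
The largest number of pairwise non-orthogonal stabilizer states with real amplitudes is $\Theta(2^{n^2/4})$.
\end{theorem}

\begin{proof}
The first statement is the case $k=n$ of Theorem~\ref{thm:lower} and Corollary~\ref{cor:nu}.

If a stabilizer state has real amplitudes, then its projector is a real matrix. Its group therefore lies over vectors $(a,b)$ with $a\cdot b=0$, and there are $2^{n-1}(2^n+1)$ such vectors. By Proposition~\ref{prop:dictionary}, the groups of a pairwise non-orthogonal family of real states are contained in a signed set of width at most $(1+2^{-n})\,2^{n-1}$. By Theorem~\ref{thm:upper}, the size of the family is at most
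$$4C_0\,(1+2^{-n})^n\,\Phi_n(2^{n-1})\le8C_0\cdot2^{\lfloor n^2/4\rfloor}.$$
For the lower bound, take the states of Example~\ref{ex:states} with $\ell=0$ and $\dim D=\lfloor n/2\rfloor$.
\end{proof}

\begin{corollary}\label{cor:chi}
The chromatic number $\chi(n)$ of $\Gamma_n$ satisfies
$$\Omega\big(2^{n^2/4+n}\big)\le\chi(n)\le O\big(n^2\,2^{n^2/4+n}\big).$$
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:alpha}, the ratio $\rho:=v(n)/\alpha(n)$ is $\Theta(2^{n^2/4+n})$, and clearly $\chi(n)\ge\rho$. For the upper bound, take $s$ independent uniformly random Clifford images of a largest independent set. By transitivity, a given vertex is left uncovered with probability at most $e^{-s/\rho}$. If $s>\rho\ln v(n)$, then some choice covers all the vertices.
\end{proof}

\begin{remark}
The exact value of $\alpha(n)$ remains open, and so does the asymptotic behavior of $\alpha(n)/2^{(n+1)^2/4}$. The construction of Example~\ref{ex:states} is not always optimal, since it has $11$ elements for $n=2$.
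\end{remark}

\section{Classical Simulation of a Pauli Measurement}\label{sec:memory}

We conclude with the question that motivates~\cite{KWB}: how much memory does a classical simulation of stabilizer states need? We consider the simplest experiment, in which a stabilizer state is prepared and one Pauli operator is measured.

\begin{definition}
A \textbf{model} for $n$ qubits consists of a finite set $\Lambda$, a probability distribution $p_\psi$ on $\Lambda$ for each stabilizer state $\psi$, and a function $\xi:\Lambda\times\mP_n\to[-1,1]$ such that
$$\sum_{z\in\Lambda}p_\psi(z)\,\xi(z,g)=\langle\psi|g|\psi\rangle\qquad\text{for all $\psi$ and all $g\in\mP_n$}.$$
Here $\xi(z,g)$ is the expected outcome of measuring $g$ when the memory holds $z$. The \textbf{memory} of the model is $\log|\Lambda|$.
\end{definition}

\begin{theorem}\label{thm:memory}
Every model for $n$ qubits has memory at least $n^2/4+n-O(1)$. There is a model with memory at most $n^2/4+3n+2\log n+O(1)$.
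\end{theorem}

\begin{proof}
Let $\psi$ and $\psi'$ be orthogonal. By Proposition~\ref{prop:dictionary}(1), some $g\in\mP_n$ has expectation $1$ in $\psi$ and $-1$ in $\psi'$. Then $\xi(\cdot,g)$ equals $1$ on the support of $p_\psi$ and $-1$ on the support of $p_{\psi'}$, so these supports are disjoint. Choosing for each $\psi$ an element in the support of $p_\psi$ thus gives a proper coloring of $\Gamma_n$. Hence $|\Lambda|\ge\chi(n)$.

Conversely, fix a proper coloring with $\chi(n)$ colors. By Proposition~\ref{prop:dictionary}, for each color $c$ there is an assignment $f_c$ that equals $1$ on the groups of all the states of color $c$. Let $\Lambda$ be the set of pairs $(c,u)$ with $u\in\F_2^{2n}$, and put
$$\xi((c,u),g):=\sigma(W(u),g)\,f_c(g).$$
For a state $\psi$ of color $c$ whose group $G$ lies over the context $U$, let $p_\psi$ be uniform on $\{c\}\times U$.

If $g\in G$ or $-g\in G$, then $\xi(\cdot,g)$ is constant on $\{c\}\times U$, with value $f_c(g)=\langle\psi|g|\psi\rangle$. Otherwise, since $U$ is maximal, $g$ anticommutes with exactly half of $G$. The average of $\xi(\cdot,g)$ is then $0=\langle\psi|g|\psi\rangle$. We have obtained a model with $|\Lambda|=4^n\chi(n)$. Both statements now follow from Corollary~\ref{cor:chi}.
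\end{proof}

\begin{remark}
A simulation of the full stabilizer theory restricts to a model in the above sense. Theorem~\ref{thm:memory} therefore shows that the quadratic memory cost found in~\cite{KWB} is already forced by a single two-outcome measurement. For this experiment, the leading constant $1/4$ is exact.
\end{remark}

\appendix
\section{Proof of Lemma~\ref{lem:Phi}}

For all $j\ge0$ we have
$$x\,t_j(x/4)=t_{j+1}(x)\qquad\text{and}\qquad x^{1/2}\,t_j(x/2)=x^{j+1/2}\,2^{-j^2}=\sqrt{t_j(x)\,t_{j+1}(x)}.$$
Taking the maximum over $0\le j\le k$ gives (1).

Next, $t_j(x)/t_{j-1}(x)=x/4^{j-1}$ for $j\ge1$. If $x\ge4^k$, this ratio is at least $1$ for all $j\le k$, which gives (3).

For (2), choose $j\le k$ with $\Phi_k(\lambda y)=t_j(\lambda y)$. If $j\ge1$, then $t_j(\lambda y)\ge t_{j-1}(\lambda y)$, so that $4^{j-1}\le\lambda y\le x$. Hence in all cases $j\le1+\frac12\log x\le\log x$, where the last step uses $x\ge4$. Therefore $\Phi_k(\lambda y)=\lambda^j\,t_j(y)\le\lambda^{\log x}\,\Phi_k(y)$.\qed

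\end{document}
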